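\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bbR{\mathbb{R}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\de{\mathsf{d}}
\def\ii{\mathrm{i}}
\def\bsig{{\boldsymbol\sigma}}
\def\btau{{\boldsymbol\tau}}
\def\bpsi{{\boldsymbol\psi}}
\def\bu{{\boldsymbol u}}
\def\bx{{\boldsymbol x}}
\def\by{{\boldsymbol y}}
\def\bg{{\boldsymbol g}}
\def\bm{{\boldsymbol m}}
\def\hbm{\widehat{\boldsymbol m}}
\def\hm{\widehat m}
\def\bW{{\boldsymbol W}}
\def\bT{{\boldsymbol T}}
\def\one{{\mathbf 1}}
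\def\far{{\rm far}}

\title{The Magnetization of Replica Symmetric Spherical Spin Glasses\\
via the $L^1$ Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Montanari and Pham showed that the magnetization of a strictly
replica symmetric spherical spin glass in a weak field is given, up to
$o(N^{-1/2})$ per coordinate, by a resolvent term and a cubic correction.
We give a short proof of their coordinatewise and high-moment estimates,
and improve the root mean square error per coordinate to $N^{-1+\eps}$.
We expand in Hermite polynomials of the couplings of degree at least three,
and bound the remainder by iterating the Gaussian Poincar\'e inequality in
$L^1$. This replaces the truncated moment method. The argument uses only two
replicas and a single quadratic model. Its one input from spin glass theory
is the replica symmetric upper bound on the free energy.
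\end{abstract}

\tableofcontents

\section{Introduction}

Write $\mu_0$ for the uniform probability measure on the sphere
$S_N\subset\bbR^N$ of radius $\sqrt N$, and put
$R(\bsig,\btau)=\la\bsig,\btau\ra/N$ and $\|\bx\|_N=\|\bx\|/\sqrt N$.
A \emph{mixture} is a series $\xi(s)=\sum_{p\ge2}\beta_p^2s^p$ with
$\xi(1)<\infty$. Given independent couplings
$g_{i_1,\dots,i_p}\sim\cN(0,\beta_p^2)$ and a field $\bu\in\bbR^N$, set
\begin{equation}\label{eq:H}
H(\bsig)=\la\bu,\bsig\ra+\sum_{p\ge2}H_p(\bsig),\qquad
H_p(\bsig)=\frac1{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N
g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.
\end{equation}
We abbreviate $H_{\ge j}=\sum_{p\ge j}H_p$,
$\xi_{\ge j}(s)=\sum_{p\ge j}\beta_p^2s^p$ and
$H_{\le2}=\la\bu,\cdot\ra+H_2$. The process $H_{\ge j}$ has covariance
$N\xi_{\ge j}(R)$. We are interested in the magnetization
\[
\bm=\int\bsig\,\mu(\de\bsig),\qquad
\mu(\de\bsig)\propto e^{H(\bsig)}\mu_0(\de\bsig),
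\]
when the field is weak, $\|\bu\|\le N^{c_0}$, and the mixture is strictly
replica symmetric:
\begin{equation}\label{eq:RS}
\xi''(0)<1,\qquad \xi(q)+q+\log(1-q)<0\quad\text{for all }q\in(0,1).
\end{equation}

In this setting Huang, Montanari and Pham \cite{HMP26} proved that an explicit
vector $\hbm$ satisfies $\EE\|\bm-\hbm\|_N^\alpha=O(N^{-\alpha/2-c})$ for every
$\alpha\ge2$. They also proved a version for individual coordinates. This is
the accuracy needed for sampling in total variation by stochastic
localization \cite{HMP24}.

We give a short proof of both results under the same hypotheses, including
their uniformity in the mixture. The proof gives somewhat more.
Theorem~\ref{thm:coord} controls all coordinates at once, with arbitrarily
small polynomial failure probability, and Theorem~\ref{thm:main} has the rate
$N^{-\alpha+\eps}$.

\subsection{Related work}

The closest work is \cite{HMP26}. From it we take the estimator, the idea of
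conditioning on $H_2$ and treating $H_{\ge3}$ as a perturbation, and the
separate treatment of small and macroscopic overlaps. The interpretation of
the correction as a first-order term in $H_3$ is given in \cite{HMP24}. The
proof in \cite{HMP26} computes $2k$-th moments of truncated partition
functions, which requires typicality estimates with $2k$ planted replicas and
multiple contour integrals. It then isolates one coordinate, anneals a second
time, and expands a family of perturbed quadratic models on the resulting
slices. None of these steps is needed here, and we use no result of
\cite{HMP26}. Our local limit argument for the quadratic model is a form of the
classical contour integral method used there and in \cite{BL16}.

Our bound on macroscopic overlaps adapts the typical-point argument of Huang
and Sellke \cite[Section 3.1]{HS23}. Where they work with models on bands, we
slice by overlap and enforce the constraint with an external field, as in the
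bound of El Alaoui and Krzakala on the Franz--Parisi potential \cite{EK18}.

Orthogonal expansions of spin glass partition functions go back to
\cite{ALR87}. They have recently been used for approximate counting, in
\cite{HLMM26,Wu26} below the second moment threshold and in \cite{SZ26} up to
the static transition. The last of these papers also controls the tail of a
Hermite expansion through derivatives in the disorder. The $L^1$ Poincar\'e
inequality that we use, and its proof, are due to Maurey and Pisier
\cite{Pis86}. Iterating such inequalities is a standard route to higher-order
concentration; see \cite{AW15}. Our contribution is the observation that the
iterated $L^1$ inequality makes it unnecessary to truncate the partition
function anywhere in the regime \eqref{eq:RS}.

\section{Main Results}

Let $\bW^{(2)}$ and $\bW^{(3)}$ be the symmetric tensors with
$H_p(\bsig)=\la\bW^{(p)},\bsig^{\otimes p}\ra$, and let
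$\Lambda_1\ge\dots\ge\Lambda_N$ be the eigenvalues of $\bW^{(2)}$. From now on,
all coordinates refer to a corresponding orthonormal eigenbasis, chosen as a
function of $\bW^{(2)}$. Let $\gamma_*>\Lambda_1$ be the unique solution of
\begin{equation}\label{eq:gamma}
\sum_{i=1}^N\big(v_i+v_i^2u_i^2\big)=N,\qquad
v_i:=\frac1{2(\gamma_*-\Lambda_i)}.
\end{equation}
This is the stationarity equation for the function $G$ whose minimizer defines
$\gamma_*$ in \cite{HMP26}. The estimator of that paper is
$\hbm=(\hm_i)_{i\le N}$, where
\begin{equation}\label{eq:mhat}
\hm_i=v_iu_i+\Delta_i,\qquad
\Delta_i:=3v_i\sum_{j=1}^Nv_jW^{(3)}_{ijj}.
\end{equation}

\begin{thm}\label{thm:coord}
Assume \eqref{eq:RS}, and let $\eps,D>0$. There is $c_0>0$ such that the
following holds for $N$ large and $\|\bu\|\le N^{c_0}$. With probability at
least $1-N^{-D}$,
\[
|m_i-\hm_i|\le N^{-1/2+\eps}\Big(\min\{|u_i|,|\hm_i|\}+N^{-1/2}\Big)
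\qquad\text{for all }i\le N.
\]
\end{thm}

In particular $m_i=(1+O(N^{-c}))(\hm_i+O(N^{-1/2-c}))$ with $c=1/2-\eps$,
which is \cite[Theorem 2.1]{HMP26}. The next statement contains their main
result, \cite[Theorem 2.2]{HMP26}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:RS}, and let $\alpha\ge2$ and $\eps>0$. There is $c_0>0$ such
that, for $N$ large and $\|\bu\|\le N^{c_0}$,
\[
\EE\,\|\bm-\hbm\|_N^\alpha\le N^{-\alpha+\eps}.
\]
\end{thm}

\begin{rmk}[Uniformity]\label{rmk:unif}
We prove both theorems uniformly over any family $\Xi$ of mixtures that is
relatively compact in $C([-1,1])$ and satisfies, for some $\kappa>0$,
\begin{equation}\label{eq:gap}
\xi(q)+q+\log(1-q)\le-\kappa q^2\qquad(0<q<1,\ \xi\in\Xi).
\end{equation}
A single mixture obeying \eqref{eq:RS} is such a family. Indeed, the left side
of \eqref{eq:gap} divided by $q^2$ is continuous and negative, with limits
$\beta_2^2-1/2<0$ at $0$ and $-\infty$ at $1$. By the Arzel\`a--Ascoli theorem,
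the classes in \cite[Remark 2.3]{HMP26}, defined by \eqref{eq:gap} and a bound
on $\xi$ at a point larger than $1$, are also covered. The field $\bu$ may be
deterministic or any measurable function of $\bW^{(2)}$.
\end{rmk}

We fix such a family $\Xi$ and put $M=1+\sup_{\Xi}\xi(1)$. Letting $q\to0$ in
\eqref{eq:gap} gives $2\beta_2^2\le1-2\kappa$. We always assume that $N$ is
large and $\|\bu\|\le N^{1/20}$. Constants $c,C>0$ may depend on $\Xi$ and on
fixed parameters such as the degree of a polynomial, but not on $N$, $\bu$ or
$c_0$. We write
\[
A\lesssim B\qquad\text{if}\qquad A\le C(1+\|\bu\|)^CB.
\]
The symbol $\EE_{\ge3}$ denotes expectation conditional on $\bW^{(2)}$.

Apart from Proposition~\ref{ppn:guerra}, we use only textbook facts. Two of
them concern $\Phi=\log\int e^{H_{\ge2}}\de\lambda$, for a fixed nonzero finite
measure $\lambda$ on $S_N$. Gaussian concentration gives
$\PP(|\Phi-\EE\Phi|>t)\le2e^{-ct^2/N}$, and Gaussian interpolation shows that
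$\EE\Phi/N$ is $1$-Lipschitz in $\xi\in C([-1,1])$ \cite[Chapter 1]{Pan13}. The
others are the Cameron--Martin formula, hypercontractivity \cite{Jan97}, and
the convergence of the GOE spectrum \cite[Chapter 2]{AGZ10}.

\subsection{Overview of the proof}

Condition on $\bW^{(2)}$, let $\nu(\de\bsig)\propto
e^{H_{\le2}(\bsig)}\mu_0(\de\bsig)$ be the quadratic Gibbs measure, and write
$\nu[f]=\int f\de\nu$. Then
\begin{equation}\label{eq:ratio}
m_i=\frac{X(\sigma_i)}{X(1)},\qquad X(f):=\nu[fY],\qquad
Y(\bsig):=e^{H_{\ge3}(\bsig)-N\xi_{\ge3}(1)/2}.
\end{equation}
We expand $X(f)$ in Hermite polynomials of the remaining couplings. The
variance of each term is an overlap moment under $\nu$. Since $\nu$ is a
product Gaussian measure conditioned on the norm, these moments follow from a
local limit theorem (Section~\ref{sec:quad}). The terms of degree zero and one
produce $\hm_i$. The other terms of bounded degree are small in $L^2$, and
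hence with high probability by hypercontractivity (Section~\ref{sec:final}).

The difficulty is the remainder. Under \eqref{eq:RS} it can be exponentially
large in $L^2$, because pairs with macroscopic overlap can dominate the second
moment. We bound it in $L^1$ instead, by the expected norm of the $k$-th
derivative of $X(f)$ (Section~\ref{sec:rem}). This norm is the \emph{square
root} of a two-replica integral containing the factor $(N\xi_{\ge3}(R))^k$.
That factor makes the contribution of small overlaps negligible, with no need
for cancellation. For macroscopic overlaps, the square root suppresses the
rare disorder that inflates the second moment (Section~\ref{sec:far}).

\section{The quadratic model}\label{sec:quad}

\begin{lem}\label{lem:spec}
Fix $\eta>0$. With probability at least $1-e^{-cN}$ over $\bW^{(2)}$, the
following bounds hold for all $\|\bu\|\le\sqrt N$, with $C_*$ depending only on
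$\kappa$:
\begin{gather}
C_*^{-1}\le v_i\le C_*\quad\text{for all }i\le N,\label{eq:v}\\
\int e^{H_{\le2}}\,\de\mu_0\ge e^{N\beta_2^2/2-\eta N}.\label{eq:Z2}
\end{gather}
\end{lem}

\begin{proof}
The matrix $2\bW^{(2)}$ is $\theta=\sqrt2\beta_2$ times a GOE matrix with
limiting spectrum $[-2,2]$. Put $s=1+\kappa$ and $z=s^{-1}+\theta^2s$. Then
$s^2\theta^2\le1-3\kappa^2$, so $z-2\theta=(1-s\theta)^2/s\ge c$, and the
Stieltjes transform of the semicircle law on $[-2\theta,2\theta]$ equals $s$ at
$z$. The extreme eigenvalues and the empirical spectral distribution converge
with exponentially small failure probability. Hence, with probability
$1-e^{-cN}$,
\[
-C\le2\Lambda_N\le2\Lambda_1\le z-c,\qquad
\frac1N\sum_{i=1}^N\frac1{z-2\Lambda_i}>1.
\]
Since $\sum_iv_i\le N$ by \eqref{eq:gamma}, we get $2\gamma_*>z$, and so
$v_i\le C$. Equation \eqref{eq:gamma} also gives $v_1+v_1^2\ge1$. Thus
$v_1\ge1/2$ and $1/v_i\le2+2(\Lambda_1-\Lambda_N)\le C$.

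For \eqref{eq:Z2} we may take $\bu=0$, because $H_2$ is even and $\cosh\ge1$.
The variable $Z_2=\int e^{H_2-N\beta_2^2/2}\de\mu_0$ has mean one. Under
$\mu_0^{\otimes2}$, the even moments of $\sqrt NR$ are at most those of
$\cN(0,1)$, so
\[
\EE Z_2^2=\int e^{N\beta_2^2R^2}\de\mu_0^{\otimes2}
\le(1-2\beta_2^2)^{-1/2}\le(2\kappa)^{-1/2}.
\]
The Paley--Zygmund inequality gives $\PP(Z_2\ge1/2)\ge c$. By concentration,
$\EE\log Z_2\ge-C\sqrt N$, and a second use of concentration gives
\eqref{eq:Z2}.
\end{proof}

In the rest of this section we fix $\bW^{(2)}$ satisfying \eqref{eq:v}. Let
$\bx$ have independent coordinates
\[
x_i\sim\cN(b_i,v_i),\qquad b_i:=v_iu_i.
\]
Its density is proportional to $\exp(H_{\le2}(\bx)-\gamma_*\|\bx\|^2)$, so
$\nu$ is the law of $\bx$ conditioned on $\|\bx\|^2=N$. Moreover,
\eqref{eq:gamma} says that $\EE\|\bx\|^2=N$.

\begin{lem}[Comparison with a product measure]\label{lem:llt}
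Let $I\subset[N]$ with $|I|\le2N/3$. Under $\nu$, the vector $\bsig_I$ has a
density $\by\mapsto\rho_I(\|\by\|^2)$ with respect to the law of $\bx_I$, where
\[
\rho_I(s)\le C,\qquad
|\rho_I(s)-1|\le CN^{-1/2}\big(s+\EE\|\bx_I\|^2\big).
\]
\end{lem}

\begin{proof}
Let $p$ and $p_I$ be the densities of $\|\bx\|^2$ and $\sum_{j\notin I}x_j^2$.
The characteristic function of $x_j^2$ is
\[
\phi_j(t)=(1-2\ii tv_j)^{-1/2}\exp\Big(\frac{\ii tb_j^2}{1-2\ii tv_j}\Big),
\qquad\text{so that}\qquad|\phi_j(t)|\le(1+ct^2)^{-1/4}.
\]
At least $N/3$ indices lie outside $I$. Fourier inversion therefore gives
$\|p_I\|_\infty\le CN^{-1/2}$ and $\|p_I'\|_\infty\le CN^{-1}$. Next,
\[
\log\phi_j(t)=\ii t(v_j+b_j^2)-t^2(v_j^2+2v_jb_j^2)+O\big(|t|^3(1+b_j^2)\big).
\]
By \eqref{eq:gamma}, the integrand in
\[
\sqrt N\,p(N)=\frac1{2\pi}\int e^{-\ii t\sqrt N}\prod_{j=1}^N
\phi_j(t/\sqrt N)\,\de t
\]
equals $\exp(-a_Nt^2+O(|t|^3/\sqrt N))$, with $c\le a_N\le C$. Its modulus is at
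most $(1+ct^2)^{-1}$. Dominated convergence gives $p(N)\ge cN^{-1/2}$.

By Bayes' formula, $\rho_I(s)=p_I(N-s)/p(N)$. (The formula holds at the
particular value $\|\bx\|^2=N$ because both sides are continuous in that
value.) Both claims now follow, the second because
$p(N)=\EE\,p_I(N-\|\bx_I\|^2)$.
\end{proof}

Below, $\bsig,\btau$ are two replicas and $R=R(\bsig,\btau)$.

\begin{lem}[Overlap tail]\label{lem:tail}
There is $c_1>0$, depending only on $\kappa$, such that
$\nu^{\otimes2}(|R|>t)\le Ce^{-c_1Nt^2}$ for all $t\ge N^{-2/5}$.
\end{lem}

\begin{proof}
Fix $\btau$ and split $[N]$ into two sets of size at most $2N/3$. If $|R|>t$,
then $|\la\bsig_I,\btau_I\ra|>Nt/2$ for one of these sets $I$. By
Lemma~\ref{lem:llt} we may replace $\bsig_I$ by $\bx_I$, at the cost of a
constant factor. The Gaussian variable $\la\bx_I,\btau_I\ra$ has variance at
most $C_*N$, and its mean is at most $C_*\|\bu\|\sqrt N\le Nt/4$ in absolute
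value. The Gaussian tail bound finishes the proof.
\end{proof}

\begin{lem}[Moments]\label{lem:mom}
For each fixed $r\ge1$, uniformly in $i\le N$,
\begin{align}
\nu^{\otimes2}[R^r]&\lesssim N^{-\lceil r/2\rceil},&
\nu^{\otimes2}[\sigma_i\tau_iR^r]&\lesssim
u_i^2N^{-\lceil r/2\rceil}+N^{-\lfloor r/2\rfloor-1},\label{eq:mom}\\
|\nu[\sigma_i]-v_iu_i|&\lesssim N^{-1/2}|u_i|,&
\EE_{\ge3}\big(\nu[\sigma_iH_3]-\Delta_i\big)^2&\lesssim
u_i^2N^{-1}+N^{-2}.\label{eq:lead}
\end{align}
Moreover $\EE_{\ge3}\Delta_i^2\le C/N$.
\end{lem}

\begin{proof}
For a word $J=(j_1,\dots,j_r)\in[N]^r$, put
$x^J=x_{j_1}\cdots x_{j_r}$. Let $U(J)$ be the product of $|u_j|$ over the
letters $j$ that occur in $J$ an odd number of times. Given $(|x_j|)_{j\le N}$,
the signs of the $x_j$ are independent, with means $\tanh(u_j|x_j|)$. Let $I$
be the set of letters of $J$, and note that $\rho_I(\|\bx_I\|^2)$ does not
depend on the signs. Average over the signs first and use $|\tanh y|\le|y|$.
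Every fixed moment of $x_j$ is $\lesssim1$, so Lemma~\ref{lem:llt} gives
\begin{equation}\label{eq:word}
|\EE x^J|\lesssim U(J),\qquad
\big|\nu[\sigma^J]-\EE x^J\big|
=\big|\EE\big[x^J\big(\rho_I(\|\bx_I\|^2)-1\big)\big]\big|
\lesssim N^{-1/2}U(J).
\end{equation}
The case $J=(i)$ is the first bound in \eqref{eq:lead}.

Write $iJ$ for the word $J$ preceded by the letter $i$. We claim that
\begin{equation}\label{eq:count}
\sum_{J\in[N]^r}U(J)^2\lesssim N^{\lfloor r/2\rfloor},\qquad
\sum_{J\in[N]^r}U(iJ)^2\lesssim
u_i^2N^{\lfloor r/2\rfloor}+N^{\lfloor(r-1)/2\rfloor}.
\end{equation}
To see this, group the words by the partition of their positions into blocks
of equal letters. Summing over the letter of a block contributes at most $N$
if the block has even size, and at most $\|\bu\|^2$ if it has odd size. This
proves the first bound. In $iJ$, the block of the initial position has the
fixed letter $i$. Either it is odd and contributes $u_i^2$, or it is even and
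leaves at most $r-1$ positions for the other blocks. This proves the second
bound. Now \eqref{eq:mom} follows from \eqref{eq:word}, \eqref{eq:count} and
the identity
\[
\nu^{\otimes2}[f(\bsig)f(\btau)R^r]=N^{-r}\sum_{J\in[N]^r}\nu[f\sigma^J]^2.
\]

It remains to treat the cubic term. Define the symmetric tensor
\[
B_{jkl}=v_i\big(\delta_{ij}\delta_{kl}v_k+\delta_{ik}\delta_{jl}v_j
+\delta_{il}\delta_{jk}v_j\big).
\]
Then $\Delta_i=\sum_JW^{(3)}_JB_J$, while
$\nu[\sigma_iH_3]=\sum_JW^{(3)}_J\nu[\sigma^{iJ}]$. For a fixed symmetric
tensor $\bT$ we have
$\EE_{\ge3}\la\bW^{(3)},\bT\ra^2=\beta_3^2N^{-2}\|\bT\|_F^2$, and this
identity does not depend on the orthonormal basis. Since $\sum_JB_J^2\le CN$,
we get $\EE_{\ge3}\Delta_i^2\le C/N$. By Wick's formula,
$\EE[x_ix_jx_kx_l]-B_{jkl}$ is the sum of $b_ib_jb_kb_l$, three terms of the
form $b_ib_jv_k\delta_{kl}$, and three of the form $v_i\delta_{ij}b_kb_l$.
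Together with \eqref{eq:word} and \eqref{eq:count}, this gives
\[
\sum_{J\in[N]^3}\big(\EE x^{iJ}-B_J\big)^2\lesssim u_i^2N+1,\qquad
\sum_{J\in[N]^3}\big(\nu[\sigma^{iJ}]-\EE x^{iJ}\big)^2\lesssim u_i^2+1.
\]
The second bound in \eqref{eq:lead} follows.
\end{proof}

\section{The Hermite remainder and a restricted partition function}
\label{sec:far}

Let $K(\bsig,\btau)=N\xi_{\ge3}(R(\bsig,\btau))$ be the covariance of
$H_{\ge3}$. Define $Y_d$ by
$e^{tH_{\ge3}-t^2N\xi_{\ge3}(1)/2}=\sum_{d\ge0}t^dY_d$. Then $Y=\sum_dY_d$ is
the Hermite expansion of $Y$, with $Y_0=1$, $Y_1=H_{\ge3}$ and
\begin{equation}\label{eq:orth}
\EE_{\ge3}\big[Y_d(\bsig)Y_{d'}(\btau)\big]
=\one_{d=d'}\frac{K(\bsig,\btau)^d}{d!}.
\end{equation}
For bounded measurable $f:S_N\to\bbR$, the orthogonal projection of $X(f)$ onto
polynomials of degree less than $k$ in the couplings of $H_{\ge3}$ is
\[
P_k(f):=\sum_{d<k}\nu[fY_d].
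\]
The following lemma is the heart of the argument.

\begin{lem}\label{lem:rem}
There is an event $\cG$, determined by $\bW^{(2)}$ and of probability at least
$1-e^{-cN}$, on which \eqref{eq:v} holds and, for each fixed $k\ge1$ and every
bounded measurable $f$,
\[
\EE_{\ge3}|X(f)-P_k(f)|\le C\|f\|_\infty N^{-k/10}.
\]
\end{lem}

We prove it in Section~\ref{sec:rem}. The present section supplies the estimate
on macroscopic overlaps, starting from Guerra's replica symmetric bound.

\begin{ppn}[\cite{Tal06,Chen13}]\label{ppn:guerra}
Let $\xi$ be a polynomial mixture, $h\ge0$ and $q\in[0,1)$. For $\bsig\in S_N$
put $Z_h(\bsig)=\int e^{H_{\ge2}(\btau)+h\la\bsig,\btau\ra}\mu_0(\de\btau)$,
whose law does not depend on $\bsig$. Then
\begin{equation}\label{eq:guerra}
\frac1N\EE\log Z_h(\bsig)\le\frac12\Big\{\xi(1)-\xi(q)+h^2(1-q)
+\frac q{1-q}+\log(1-q)\Big\}+o(1).
\end{equation}
\end{ppn}

This is the upper bound in the spherical Parisi formula, in Crisanti--Sommers
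form, for the mixture $h^2s+\xi(s)$ and the trial measure $\delta_q$; see also
\cite[Proposition 2.4]{HS23}. A Gaussian linear term and a deterministic field
give the same limit, by rotational invariance. Both sides of \eqref{eq:guerra}
are $1$-Lipschitz in $\xi$, and $\Xi$ is covered by finitely many arbitrarily
small balls centered at polynomial mixtures. So for fixed $h$ and $q$,
\eqref{eq:guerra} holds uniformly over $\xi\in\Xi$.

Put $w(\bsig)=e^{H_{\ge2}(\bsig)-N\xi(1)/2}$, which has mean one, and define
\[
Z_{\far}(\delta)=\int_{|R(\bsig,\btau)|>\delta}w(\bsig)w(\btau)\,
\mu_0(\de\bsig)\mu_0(\de\btau).
\]

\begin{lem}[Macroscopic overlaps]\label{lem:far}
For each $\delta\in(0,1)$ there is $\eta>0$ such that
$\EE\big[Z_{\far}(\delta)^{1/2}\big]\le e^{-4\eta N}$.
\end{lem}

\begin{proof}
Fix $\bsig\in S_N$. We first show that, for some $a>0$,
\begin{equation}\label{eq:planted}
\PP\Big(\int_{|R(\bsig,\btau)|>\delta}w(\btau)e^{N\xi(R(\bsig,\btau))}
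\mu_0(\de\btau)>e^{-aN}\Big)\le e^{-aN}.
\end{equation}
Put $\omega=\kappa\delta^2/8$. By equicontinuity, there are points
$\delta=q_0<\dots<q_n=1$ with $\xi(q_{j+1})\le\xi(q_j)+\omega$ for all
$\xi\in\Xi$. Consider one of the $2n$ slabs
$\{\btau:q_j\le\pm R(\bsig,\btau)\le q_{j+1}\}$, and set $q=q_j$ and
$h=q/(1-q)$. On this slab $\xi(R)\le\xi(q)+\omega$ and
$1\le e^{h(\pm\la\bsig,\btau\ra-Nq)}$. Its contribution to the integral is
therefore at most
\[
e^{N(\xi(q)+\omega-hq-\xi(1)/2)}\,Z_h(\pm\bsig).
\]
Apply \eqref{eq:guerra} with these values of $h$ and $q$, and then
concentration. With probability $1-e^{-cN}$, the last display is at most
\[
\exp\Big(\frac N2\big\{\xi(q)+q+\log(1-q)\big\}+2\omega N\Big)
\le e^{-\kappa\delta^2N/4},
\]
where we used \eqref{eq:gap}. Summing over the slabs proves \eqref{eq:planted}.

Let $T$ be the random set of points $\bsig$ such that
$\int_{|R(\bsig,\btau)|>\delta}w(\btau)\mu_0(\de\btau)\le e^{-aN}$. By the
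Cameron--Martin formula, weighting the disorder by $w(\bsig)$ adds
$N\xi(R(\bsig,\cdot))$ to $H_{\ge2}$. Thus \eqref{eq:planted} says that
$\EE[w(\bsig)\one_{\bsig\notin T}]\le e^{-aN}$. Separating the cases
$\bsig\in T$ and $\bsig\notin T$ gives
\[
Z_{\far}(\delta)\le\Big(\int w\,\de\mu_0\Big)
\Big(e^{-aN}+\int_{T^c}w\,\de\mu_0\Big).
\]
The first factor has mean one, and the second has mean at most $2e^{-aN}$. By
Cauchy--Schwarz, $\EE[Z_{\far}(\delta)^{1/2}]\le(2e^{-aN})^{1/2}$.
\end{proof}

\section{Proof of Lemma \ref{lem:rem}}\label{sec:rem}

\noindent{\bf Reduction to a two-replica integral.}
Let $\bg$ be a standard Gaussian vector in $\bbR^n$, and let $F$ be a smooth
map from $\bbR^n$ to a Euclidean space, with $F$ and $\nabla F$ of at most
exponential growth. The Maurey--Pisier inequality states that
\begin{equation}\label{eq:MP}
\EE\|F(\bg)-\EE F(\bg)\|\le\frac\pi2\,\EE\|\nabla F(\bg)\|_F.
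\end{equation}
We recall the proof. Take an independent copy $\bg'$ and put
$\bg_t=\bg\sin t+\bg'\cos t$. Then
$F(\bg)-F(\bg')=\int_0^{\pi/2}\nabla F(\bg_t)\dot\bg_t\,\de t$, and for each
$t$ the vectors $\bg_t,\dot\bg_t$ are independent standard Gaussians. Now use
Jensen's inequality and the bound $\EE\|A\bg\|\le\|A\|_F$ for a fixed matrix
$A$.

Suppose first that $\xi$ is a polynomial. Then
$H_{\ge3}(\bsig)=\la\bg,\bpsi(\bsig)\ra$ for a finite-dimensional standard
Gaussian vector $\bg$, with $\la\bpsi(\bsig),\bpsi(\btau)\ra=K(\bsig,\btau)$.
The remainder $S=X(f)-P_k(f)$ is orthogonal to all polynomials in $\bg$ of
degree less than $k$. Gaussian integration by parts gives
$\EE_{\ge3}\nabla^dS=0$ for $0\le d<k$. Applying \eqref{eq:MP} in turn to
$S,\nabla S,\dots,\nabla^{k-1}S$, we obtain
$\EE_{\ge3}|S|\le(\pi/2)^k\,\EE_{\ge3}\|\nabla^kS\|_F$. Moreover,
\[
\nabla^kS=\nabla^kX(f)=\nu\big[fY\bpsi^{\otimes k}\big],\qquad
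\|\nabla^kS\|_F^2=\nu^{\otimes2}\big[f(\bsig)f(\btau)K^k\,Y(\bsig)Y(\btau)\big].
\]
Consequently
\begin{equation}\label{eq:key}
\EE_{\ge3}|X(f)-P_k(f)|\le(\pi/2)^k\|f\|_\infty\,\EE_{\ge3}\big[Q^{1/2}\big],
\qquad Q:=\nu^{\otimes2}\big[|K|^k\,Y(\bsig)Y(\btau)\big].
\end{equation}
For a general mixture, discard the $H_p$ with $p>p_0$ and let $p_0\to\infty$
with $N$ fixed. The covariance converges uniformly, and $Y(\bsig)$ and
$Y_d(\bsig)$ converge in $L^2$, uniformly in $\bsig$. Hence $X(f)$, $P_k(f)$ and
$Q$ converge in $L^1$, and \eqref{eq:key} persists.

\medskip
\noindent{\bf Choice of the event.}
Take $c_1$ from Lemma~\ref{lem:tail} and put $\delta=\min\{1/2,c_1/(2M)\}$.
Then take $\eta$ from Lemma~\ref{lem:far}. Let $\cG$ be the event on which the
conclusions of Lemma~\ref{lem:spec} hold with this $\eta$ and
$\EE_{\ge3}[Z_{\far}(\delta)^{1/2}]\le e^{-3\eta N}$. By Markov's inequality,
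$\PP(\cG)\ge1-e^{-cN}$. We work on $\cG$ and write $Q=Q_1+Q_2$, where $Q_1$ is
the integral over $\{|R|\le\delta\}$ and $Q_2$ is the integral over
$\{|R|>\delta\}$. Note that $|K|\le MN|R|^3$.

\medskip
\noindent{\bf Small overlaps.}
We have $\EE_{\ge3}[Y(\bsig)Y(\btau)]=e^{K}$. If $|R|\le N^{-2/5}$, then
$|K|\le MN^{-1/5}$. If $|R|\le\delta$, then $|K|\le c_1NR^2/2$. Therefore
\[
\EE_{\ge3}Q_1\le CN^{-k/5}
+(MN)^k\,\nu^{\otimes2}\big[\one_{|R|>N^{-2/5}}\,e^{c_1NR^2/2}\big]
\le CN^{-k/5},
\]
because integrating the tail bound of Lemma~\ref{lem:tail} shows that the last
average is at most $Ce^{-c_1N^{1/5}/2}$. By Jensen's inequality,
$\EE_{\ge3}[Q_1^{1/2}]\le CN^{-k/10}$.

\medskip
\noindent{\bf Macroscopic overlaps.}
By \eqref{eq:Z2} and $|\la\bu,\bsig\ra|\le\eta N$, we have
$Y\de\nu\le e^{2\eta N}w\,\de\mu_0$. Hence
\[
\EE_{\ge3}\big[Q_2^{1/2}\big]\le(MN)^{k/2}e^{2\eta N}\,
\EE_{\ge3}\big[Z_{\far}(\delta)^{1/2}\big]\le(MN)^{k/2}e^{-\eta N}.
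\]
Since $Q^{1/2}\le Q_1^{1/2}+Q_2^{1/2}$, the lemma follows from
\eqref{eq:key}. \qed

\section{The low-degree terms: Proof of Theorems \ref{thm:coord} and
\ref{thm:main}}\label{sec:final}

\begin{lem}\label{lem:low}
Assume \eqref{eq:v} and fix $k\ge2$. Uniformly in $i\le N$,
\[
\EE_{\ge3}\big(P_k(1)-1\big)^2\lesssim N^{-1},\qquad
\EE_{\ge3}\big(P_k(\sigma_i)-\hm_i\big)^2\lesssim u_i^2N^{-1}+N^{-2}.
\]
\end{lem}

\begin{proof}
Let $f$ be $1$ or $\sigma_i$, and let $1\le d<k$. Expand
$\xi_{\ge3}(s)^d=\sum_{r\ge3d}a_{d,r}s^r$, where $a_{d,r}\ge0$ and
$\sum_ra_{d,r}\le M^d$. By \eqref{eq:orth},
\begin{equation}\label{eq:var}
\EE_{\ge3}\,\nu[fY_d]^2=\frac1{d!}\sum_{r\ge3d}a_{d,r}V_{d,r},\qquad
V_{d,r}:=N^d\,\nu^{\otimes2}\big[f(\bsig)f(\btau)R^r\big].
\end{equation}
For all $r\ge2k+4$, the bounds $f^2\le N$ and \eqref{eq:mom} give
$V_{d,r}\le N^k\nu^{\otimes2}[R^{2k+4}]\lesssim N^{-2}$.

For the finitely many remaining pairs $(d,r)$ we apply \eqref{eq:mom} directly.
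The constraint $r\ge3d$ implies $\lceil r/2\rceil\ge d+1$. It also implies
$\lfloor r/2\rfloor\ge d+1$, unless $(d,r)=(1,3)$. For $f=1$ we thus have
$V_{d,r}\lesssim N^{-1}$ in all cases, which proves the first claim. For
$f=\sigma_i$ we have $V_{d,r}\lesssim u_i^2N^{-1}+N^{-2}$ whenever
$(d,r)\ne(1,3)$. The exceptional term of \eqref{eq:var} is the variance of
$\nu[\sigma_iH_3]$, and the other terms with $d=1$ add up to the variance of
$\nu[\sigma_iH_{\ge4}]$. Hence
\[
\EE_{\ge3}\big(P_k(\sigma_i)-\nu[\sigma_i]-\nu[\sigma_iH_3]\big)^2
\lesssim u_i^2N^{-1}+N^{-2}.
\]
The second claim now follows from \eqref{eq:lead} and \eqref{eq:mhat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coord}]
We may assume $\eps<1/2$. Put $\eps'=\eps/7$ and fix an integer
$k\ge10(D+4)$. Then choose $c_0\le1/20$ so small that the factors
$C(1+\|\bu\|)^C$ implicit in Lemma~\ref{lem:low} are at most $N^{\eps'}$.
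Condition on $\bW^{(2)}$ in the event $\cG$.

Let $f$ be one of $1,\sigma_1,\dots,\sigma_N$. By Lemma~\ref{lem:rem} and
Markov's inequality, $|X(f)-P_k(f)|\le N^{-1}$ except with probability
$CN^{-D-2}$.

Each of $P_k(1)-1$, $P_k(\sigma_i)-\hm_i$ and $\Delta_i$ is a polynomial $P$ of
degree less than $k$ in Gaussian variables. Hypercontractivity
\cite[Theorem 5.10]{Jan97} gives $\|P\|_{L^q}\le(q-1)^{k/2}\|P\|_{L^2}$ for all
$q\ge2$. Taking $q$ large, we get $|P|\le N^{\eps'}\|P\|_{L^2}$ except with
probability $CN^{-D-2}$.

Insert the $L^2$ bounds of Lemmas~\ref{lem:mom} and \ref{lem:low}, and take a
union bound. With conditional probability at least $1-CN^{-D-1}$, for all
$i\le N$,
\[
|X(1)-1|+|\Delta_i|\le N^{-1/2+3\eps'},\qquad
|X(\sigma_i)-\hm_i|\le N^{-1/2+3\eps'}\big(|u_i|+N^{-1/2}\big).
\]
On this event $X(1)\ge1/2$. Also, by \eqref{eq:mhat} and \eqref{eq:v}, both
$|u_i|$ and $|\hm_i|$ are at most $C(\min\{|u_i|,|\hm_i|\}+N^{-1/2+3\eps'})$.
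Therefore \eqref{eq:ratio} gives
\[
|m_i-\hm_i|\le\frac{|X(\sigma_i)-\hm_i|+|\hm_i|\,|X(1)-1|}{X(1)}
\le CN^{-1/2+6\eps'}\Big(\min\{|u_i|,|\hm_i|\}+N^{-1/2}\Big).
\]
Since $\PP(\cG^c)\le e^{-cN}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem~\ref{thm:coord} with $\eps_1=\eps/(3\alpha)$ in place of $\eps$
and with $D=6\alpha$, and decrease $c_0$ so that $c_0\le\eps_1$. On the event
of that theorem, summing over the coordinates gives
\[
\|\bm-\hbm\|_N\le N^{-1+\eps_1}(\|\bu\|+1)\le2N^{-1+2\eps_1}.
\]
This event contributes at most $2^\alpha N^{-\alpha+2\eps/3}$ to the
expectation.

On its complement a crude bound suffices. We always have $\|\bm\|_N\le1$, and
\eqref{eq:gamma} gives $\sum_iv_i\le N$ and $\sum_iv_i^2u_i^2\le N$. Hence
\[
\|\bm-\hbm\|_N\le2+3N^{3/2}\|\bW^{(3)}\|_F.
\]
Since $\|\bW^{(3)}\|_F^2\le N^{-2}\sum_{i,j,k}g_{i,j,k}^2$, the right side has
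$L^{2\alpha}$ norm at most $CN^2$. By Cauchy--Schwarz, the complement
contributes at most $CN^{2\alpha-D/2}=CN^{-\alpha}$. Adding the two
contributions completes the proof.
\end{proof}

\end{document}
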